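\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Hi}{\mathit{Hi}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Lyapunov exponent for inertial particles in the Kraichnan model
at arbitrary compressibility as a problem of logarithmic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lyapunov exponent of inertial particle pair separation
in the smooth Kraichnan flow for every dimension $d\geq2$, every
compressibility degree and every Stokes number. After a shift by half
the inverse Stokes time, it is the maximum of one explicit Rayleigh
quotient and the minimum of another. This yields two sequences of
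finite matrix expressions, with entries in closed form, which enclose
the exponent and converge to it faster than any power of the truncation
order. It also yields a Stieltjes representation in the Stokes number.
We further obtain upper and lower bounds in terms of generalized Airy
integrals, which coincide at one physical compressibility degree in
each dimension. For incompressible flows we enclose the constant of the
$\St^{-2/3}$ decay law.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the exponential rate $\lambda$ at which two nearby heavy
particles separate in a smooth, white-in-time Gaussian flow. This rate
decides whether trajectories coalesce or disperse, and it enters the
description of clustering and collisions in aerosols \cite{GM}. In a
homogeneous isotropic flow it depends, up to the unit of time, on the
dimension $d$, the compressibility degree $\wp\in[0,1]$ and the Stokes
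number $\St$.

For $d=1$ the problem is Halperin's model of Anderson localization
\cite{Halperin}, and $\lambda$ is given by Airy functions. Horvai
\cite{Horvai} related the case $d=2$ to a complex white-noise potential,
and found $\lambda$ when the potential is a fixed complex multiple of a
real one. These cases correspond to $\wp=-1/2$, to $\wp=3/2$, or to
flows that are not homogeneous. For $0\leq\wp\leq1$ one has simulations,
a scaling argument for $\St\to\infty$ \cite{Horvai,BCH}, and a divergent
series at small $\St$, which is resummed by the Pad\'e--Borel method
\cite{MW,WMOD}. Ergodicity of the model was proved in \cite{GHW}.
Recently the Schr\"odinger operator with an invariant Gaussian matrix
potential has been solved \cite{FLD,Fyodorov,Grabsch}. As we shall see,
Grabsch's result \cite{Grabsch} covers one value of $\wp$ in each odd
dimension. To our knowledge no convergent expression with controlled
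error has been given for any other physical flow with $d\geq2$, and in
particular for any incompressible one.

Our main result, Theorem~\ref{th:main}, is such an expression for all
of them. With $\tau$ the Stokes time, it reads
\begin{equation}\label{eq:intro}
 \mathbf X_N^T(G_N^{o})^{-1}\mathbf X_N
 \ \leq\ \lambda+\frac1{2\tau}\ \leq\
 \frac1{\mathbf M_N^T(G_N^{e})^{-1}\mathbf M_N}.
\end{equation}
The vectors and matrices are finite and explicit. Both sides are
monotone in $N$, and their difference decreases faster than any power
of $N$.

The mechanism is as follows. The relative velocity divided by the
separation is a diffusion with conformal drift. For the logarithmic
energy this drift is antisymmetric up to a term of rank two, while the
noise is symmetric and dissipative. A reflection symmetry then turns the
stationary equation into a pair of extremal problems. The conformal
invariance of the logarithmic energy is classical. Two-sided principles
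and Stieltjes representations for operators of the form ``dissipative
plus antisymmetric'' are known in the theory of effective diffusivity
\cite{AM,CG,FP}, and we borrow that idea. What is new is that the
Lyapunov exponent is a quantity of this kind.

The paper is arranged as follows. Section~\ref{sec:model} recalls the
model and its reduction. Section~\ref{sec:energy} derives the extremal
principles, and Section~\ref{sec:general} turns them into
\eqref{eq:intro}. Section~\ref{sec:solvable} gives closed-form bounds and
the solvable case. Section~\ref{sec:stokes} treats the dependence on the
Stokes number, and Section~\ref{sec:earlier} compares with earlier
formulae. Two technical points are left to the appendices.

\section{Inertial particles in the linearized flow}\label{sec:model}

\subsection{Basic equation}

We keep the normalization of \cite{Horvai}, and take $d\geq2$
throughout. The separation $r$ and relative velocity $v$ obey
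\begin{equation}\label{eq:basic}
 \dd r=v\,\dd t,\qquad \dd v=-\tau^{-1}v\,\dd t+\tau^{-1}\dd S\,r,
\end{equation}
where the strain is a matrix white noise with
$$
 \langle\dd S_{ik},\dd S_{jl}\rangle=2D_1\bigl[(d+1-2\wp)\delta_{ij}\delta_{kl}
 +(\wp d-1)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\bigr]\dd t .
$$
The Stokes number is $\St=D_1\tau$, and
$\lambda=\lim_{t\to\infty}t^{-1}\log|(r,v)|$. The random acceleration has
variance $\beta_L|r|^2$ along $r$ and $\beta_N|r|^2$ in each normal
direction, where
\begin{equation}\label{eq:betas}
 \beta_L=2\tau^{-2}D_1(d-1)(2\wp+1),\qquad
 \beta_N=2\tau^{-2}D_1(d+1-2\wp).
\end{equation}
Both are positive for $0\leq\wp\leq1$.

\subsection{Anderson localization form}

Put $\psi=e^{t/2\tau}r$, $\chi=\dd\psi/\dd t$ and $E=-1/(4\tau^2)$. Then
$(\psi,\chi)$ has the law of the solution of
\begin{equation}\label{eq:linear}
 \dd\psi=\chi\,\dd t,\qquad
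 \dd\chi=-E\psi\,\dd t+\sqrt{\beta_L}\,\psi\,\dd w_0
 +\sqrt{\beta_N}\sum_{i<j}J_{ij}\psi\,\dd w_{ij},
\end{equation}
with independent Brownian motions $w_0,w_{ij}$ and
$J_{ij}=e_ie_j^T-e_je_i^T$. The It\=o and Stratonovich readings agree.
From now on we allow any $\beta_L,\beta_N>0$ and any $E\leq0$.

Let $z=(x,y)\in\RR\times\RR^{d-1}$ be the vector $\chi/|\psi|$, written
in an orthonormal frame whose first vector is $\psi/|\psi|$. It is
defined up to the action of $O(d-1)$ on $y$. The drift in
\eqref{eq:linear} gives $\dot x=-E-x^2+|y|^2$. It conserves
$|\psi\wedge\chi|=|\psi|^2|y|$, and $\dd\log|\psi|=x\,\dd t$. Hence on
$O(d-1)$-invariant functions of $z$ the generator is
\begin{equation}\label{eq:L}
 L=b\cdot\nabla+H,\qquad
 b(z)=(|z|^2-E)\,e_1-2xz,\qquad
 H=\frac{\beta_L}2\partial_x^2+\frac{\beta_N}2\Delta_y .
\end{equation}
This is the reduction of \cite{Horvai}, with the normal component kept
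as a vector. The adjoint operator is $L^*=T+H$, where $Tf=-\dv(bf)$.

\subsection{The stationary density}

Identify $\RR^d\cup\{\infty\}$ with the sphere $S^d$ by stereographic
projection. Let $\PP$ be the space of real $O(d-1)$-invariant functions
$$
 f(z)=(1+|z|^2)^{-d}\tilde f(z),\qquad \tilde f\in C^\infty(S^d),
$$
and write $|f|_j$ for the $C^j$ norm of $\tilde f$. Thus $f\,\dd z$ is a
smooth signed measure on the sphere. Its mass and first moment are
$$
 M(f)=\int f\,\dd z,\qquad X(f)=\int xf\,\dd z .
$$

In the chart $\zeta=z/|z|^2$ the vector fields $\partial_i$ and $b$ have
polynomial coefficients, so they are smooth on $S^d$. Therefore $T$ and
$H$ map $\PP$ into itself, $M(Tf)=M(Hf)=0$, and $|Tf|_0\leq C|f|_1$.

\begin{proposition}\label{pr:p}
There is a unique probability density $p\in\PP$ with $L^*p=0$. Put
$\Lambda=X(p)$. For every non-zero initial condition,
$t^{-1}\log|(\psi,\chi)|\to\Lambda$ almost surely. In particular
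\begin{equation}\label{eq:lambda}
 \lambda=\Lambda-\frac1{2\tau}.
\end{equation}
\end{proposition}

For the parameters \eqref{eq:betas} this is essentially contained in
\cite{GHW}. We also need $E=0$ and general $\beta_L,\beta_N$, so we give
a proof in Appendix~\ref{app:p}.

\section{The logarithmic energy}\label{sec:energy}

\subsection{Fourier form}

Let $\hat f(k)=\int e^{ik\cdot z}f\,\dd z$. For $f\in\PP$ we have
\begin{equation}\label{eq:est}
 |\hat f(k)-M(f)-ik_1X(f)|\leq C|f|_0|k|^{3/2},\qquad
 |\hat f(k)|\leq C_j|f|_j(1+|k|)^{-j}.
\end{equation}
The first bound follows from $|e^{iu}-1-iu|\leq C|u|^{3/2}$, from
$\int yf\,\dd z=0$, and from the integrability of
$|z|^{3/2}(1+|z|^2)^{-d}$. The second follows by integration by parts,
since the $\partial_i$ are smooth on $S^d$.

For $k\neq0$ we have $\widehat{Hf}=-B\hat f$ and
$\widehat{Tf}=iA\hat f$, where
\begin{equation}\label{eq:AB}
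 B(k)=\frac{\beta_L}2k_1^2+\frac{\beta_N}2(|k|^2-k_1^2),\qquad
 A=-Ek_1+2\sum_jk_j\partial_j\partial_1-k_1\Delta .
\end{equation}

The logarithmic energy is the symmetric form
$$
 I(f,g)=-\iint\log|z-z'|\,f(z)g(z')\,\dd z\,\dd z'.
$$
If $M(f)=0$ or $M(g)=0$, it has the standard expression
\begin{equation}\label{eq:IF}
 I(f,g)=\frac1{|S^{d-1}|}\int\hat f\,\overline{\hat g}\,\frac{\dd k}{|k|^d}
\end{equation}
(see Appendix~\ref{app:tech}). We shall use two weighted versions of
this integral,
$$
 [F,G]_\pm=\frac1{|S^{d-1}|}\int B(k)^{\pm1}F\,\overline G\,\frac{\dd k}{|k|^d}.
$$
From \eqref{eq:IF} we get, for $f,g,h\in\PP$ with $M(h)=0$,
\begin{equation}\label{eq:pm}
 [\hat f,\hat g]_+=-I(Hf,g),\qquad
 [\widehat{Hf},\hat h]_-=-I(f,h).
\end{equation}

\subsection{Action of the drift}

Expanding the definition of $b$ gives
\begin{equation}\label{eq:conf}
 (b(z)-b(z'))\cdot(z-z')=-(x+x')\,|z-z'|^2 ,
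\end{equation}
which expresses that the flow of $b$ is conformal.

\begin{lemma}\label{le:skew}
For $f,g\in\PP$,
\begin{equation}\label{eq:skew}
 I(Tf,g)+I(f,Tg)=X(f)M(g)+M(f)X(g).
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts in $z$ at fixed $z'$ gives
$$
 I(Tf,g)=-\iint\frac{b(z)\cdot(z-z')}{|z-z'|^2}\,f(z)g(z')\,\dd z\,\dd z'.
$$
Indeed, the singularity at $z=z'$ is integrable because $d\geq2$, and
the boundary term on $|z|=\rho$ is $O(\rho^{1-d}\log\rho)$. The double
integral converges absolutely, since $|bf|\leq C(1+|z|)^{2-2d}$ and
$\int|g(z')|\,|z-z'|^{-1}\dd z'\leq C(1+|z|)^{-1}$. Add the same formula
with $f$ and $g$ exchanged, and use \eqref{eq:conf}.
\end{proof}

If $h\in\PP$ and $L^*h=0$, then \eqref{eq:pm} and \eqref{eq:skew} give
\begin{equation}\label{eq:diss}
 [\hat h,\hat h]_+=I(Th,h)=M(h)X(h).
\end{equation}
Applied to the difference of two stationary densities, this proves
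uniqueness of $p$. Applied to $p$, it gives
$\Lambda=[\hat p,\hat p]_+>0$.

\subsection{Even and odd parts}

The field $b$ is even under $z\mapsto-z$. Hence $T$ exchanges even and
odd functions, whereas $H$ preserves parity. With $p=p_e+p_o$, the
stationary equation splits into
\begin{equation}\label{eq:split}
 Tp_e=-Hp_o,\qquad Tp_o=-Hp_e,
\end{equation}
and $M(p_e)=1$, $X(p_o)=\Lambda$, $M(p_o)=X(p_e)=0$.

Introduce the two spaces
$$
 \PP_o=\{g\in\PP:\ g\text{ odd}\},\qquad
 \PP_e=\{f\in\PP:\ f\text{ even},\ X(Tf)=0\}.
$$
We have $p_e\in\PP_e$, because $\widehat{Tp_e}=B\hat p_o=O(|k|^2)$. On
each of these spaces define a scalar product by
\begin{equation}\label{eq:scalar}
 (f,g)=[\hat f,\hat g]_++[\widehat{Tf},\widehat{Tg}]_-,\qquad
 \|f\|^2=(f,f).
\end{equation}
It is finite. For $f$ in either space $M(Tf)=X(Tf)=0$, so
$|\widehat{Tf}|\leq C|f|_1\min(1,|k|^{3/2})$ by \eqref{eq:est}. Together
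with $|\hat f|\leq C|f|_2(1+|k|)^{-2}$ this gives
\begin{equation}\label{eq:norm}
 \|f\|\leq C|f|_2\qquad(f\in\PP_o\text{ or }f\in\PP_e).
\end{equation}

Now let $g\in\PP_o$. Using in turn \eqref{eq:split}, \eqref{eq:pm} and
\eqref{eq:skew}, we find
\begin{equation}\label{eq:repo}
 (p_o,g)=-I(Hp_o,g)-[\widehat{Hp_e},\widehat{Tg}]_-
 =I(Tp_e,g)+I(p_e,Tg)=X(g).
\end{equation}
In the same way, for $f\in\PP_e$,
\begin{equation}\label{eq:repe}
 (p_e,f)=I(Tp_o,f)+I(p_o,Tf)=\Lambda M(f).
\end{equation}
So the two parts of the unknown density represent, up to the factor
$\Lambda$, two known linear functionals. In particular
$\|p_o\|^2=\|p_e\|^2=\Lambda$. The Cauchy--Schwarz inequality now gives
the following.

\begin{theorem}\label{th:var}
For all $d\geq2$, $\beta_L,\beta_N>0$ and $E\leq0$,
\begin{equation}\label{eq:var}
 \Lambda=\max_{g\in\PP_o,\ g\neq0}\frac{X(g)^2}{\|g\|^2}
 =\min_{f\in\PP_e,\ M(f)\neq0}\frac{\|f\|^2}{M(f)^2}.
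\end{equation}
The extrema are attained at $g=p_o$ and $f=p_e$.
\end{theorem}

\section{The Lyapunov exponent of a general flow}\label{sec:general}

\subsection{A basis}

For $j,l\geq0$ consider $\partial_x^j(1+|z|^2)^{-d-l}\in\PP$. In terms of
$\sigma_1=x/(1+|z|^2)$ and $\sigma_2=1/(1+|z|^2)$ it has the form
$$
 (1+|z|^2)^{-d}\sum_{0\leq n\leq j/2}c_n\,\sigma_1^{\,j-2n}\sigma_2^{\,l+n},
 \qquad c_0\neq0 .
$$
The functions with $j+l\leq N$ are therefore a basis of the space of
those $f\in\PP$ for which $\tilde f$ is a polynomial of degree at most
$N$ on $S^d$.

Put $\kappa_\nu(\rho)=\rho^\nu K_\nu(\rho)$, with $K_\nu$ the Macdonald
function. The Fourier transform of $(1+|z|^2)^{-d/2-\nu}$ is a positive
multiple of $\kappa_\nu(|k|)$. We may thus rescale the basis functions to
real functions $f_{jl}$ with $\hat f_{jl}=\varphi_{jl}$ for even $j$ and
$\hat f_{jl}=i\varphi_{jl}$ for odd $j$, where
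$$
 \varphi_{jl}(k)=k_1^j\,\kappa_{d/2+l}(|k|).
$$
Their masses and first moments are
\begin{equation}\label{eq:MX}
 M(f_{jl})=\delta_{j0}\,m_l,\qquad X(f_{jl})=\delta_{j1}\,m_l,\qquad
 m_l=2^{d/2+l-1}\Gamma(d/2+l).
\end{equation}

\subsection{Matrix elements}

For a radial function $\phi(\rho)$, $\rho=|k|$, write $\phi_1=\phi'/\rho$
and $\phi_2=\phi_1'/\rho$. Direct differentiation in \eqref{eq:AB} gives
\begin{equation}\label{eq:Arad}
 A(k_1^j\phi)=k_1^{j-1}\bigl[j(j-1)\phi+2j\rho^2\phi_1\bigr]
 +k_1^{j+1}\bigl[(2-d)\phi_1+\rho^2\phi_2-E\phi\bigr].
\end{equation}
With $\kappa_\nu'=-\rho\kappa_{\nu-1}$ and
$\kappa_{\nu+1}=2\nu\kappa_\nu+\rho^2\kappa_{\nu-1}$ this becomes the
four-term relation
\begin{multline}\label{eq:four}
 A\varphi_{jl}=j(j-1+2d+4l)\,\varphi_{j-1,l}-2j\,\varphi_{j-1,l+1}\\
 +(1-E)\,\varphi_{j+1,l}-2l\,\varphi_{j+1,l-1}.
\end{multline}
Terms with a vanishing coefficient are omitted. For even $j$ we read off
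$a_{jl}=X(Tf_{jl})$:
\begin{equation}\label{eq:a}
 a_{0l}=(1-E)m_l-2l\,m_{l-1},\qquad a_{2l}=2m_l,\qquad a_{jl}=0\quad(j\geq4).
\end{equation}
Note that $a_{00}=(1-E)m_0>0$.

The integrals $[\cdot,\cdot]_\pm$ factorize in polar coordinates. Let
$\langle\cdot\rangle_n$ denote the average over $n\in S^{d-1}$, and put
$$
 \alpha^\pm_j=\bigl\langle n_1^j\,B(n)^{\pm1}\bigr\rangle_n,\qquad
 B(n)=\tfrac12\bigl[\beta_N+(\beta_L-\beta_N)n_1^2\bigr].
$$
These are elementary integrals. For $\Re\sigma>0$ the radial integral is
\cite[6.576.4]{GR}
\begin{align*}
 Q(\sigma;\nu,\nu')&=\int_0^\infty\rho^{\sigma-1}\kappa_\nu\kappa_{\nu'}\,\dd\rho\\
 &=2^{\sigma+\nu+\nu'-3}\,
 \frac{\Gamma(\frac\sigma2)\Gamma(\frac\sigma2+\nu)\Gamma(\frac\sigma2+\nu')
 \Gamma(\frac\sigma2+\nu+\nu')}{\Gamma(\sigma+\nu+\nu')}.
\end{align*}
Hence
\begin{equation}\label{eq:entries}
 [\varphi_{jl},\varphi_{j'l'}]_\pm
 =\alpha^\pm_{j+j'}\;Q\bigl(j+j'\pm2;\ \tfrac d2+l,\ \tfrac d2+l'\bigr).
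\end{equation}

With the lower sign and $j+j'\leq2$, the individual integral diverges.
In that case the right side is to be read as the constant term of the
Laurent expansion in $\sigma$. This rule gives the correct value of
$[A\hat f,A\hat g]_-$ for all combinations $f,g$ of the $f_{jl}$ that lie
in $\PP_o$ or in $\PP_e$. To see this, insert a factor $|k|^\epsilon$.
The complete integral is holomorphic for $\Re\epsilon>0$ and continuous
as $\epsilon\downarrow0$, while for large $\Re\epsilon$ it may be
expanded term by term. Its value at $\epsilon=0$ is therefore the sum of
the constant terms.

\subsection{The formula}

For $N\geq1$ take the two families
\begin{align*}
 \text{in }\PP_o:&\qquad f_{jl},&&j\text{ odd},\ j+l\leq N,\\
 \text{in }\PP_e:&\qquad f_{jl}-\frac{a_{jl}}{a_{00}}f_{00},
 &&j\text{ even},\ 0<j+l\leq N.
\end{align*}
Let $G^o_N$ and $G^e_N$ be their Gram matrices for the scalar product
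\eqref{eq:scalar}. Let $\mathbf X_N$ be the vector of first moments of
the first family, and $\mathbf M_N$ the vector of masses of the second.
All entries are given by \eqref{eq:MX} and
\eqref{eq:four}--\eqref{eq:entries}. Both vectors are non-zero: the entry
$(1,0)$ of $\mathbf X_N$ is $m_0$, and the entry $(0,1)$ of $\mathbf M_N$
is $2m_0/(1-E)$. Define
$$
 \Lambda_N^-=\mathbf X_N^T(G_N^o)^{-1}\mathbf X_N,\qquad
 \Lambda_N^+=\bigl[\mathbf M_N^T(G_N^e)^{-1}\mathbf M_N\bigr]^{-1}.
$$

\begin{theorem}\label{th:main}
For all $d\geq2$, $\beta_L,\beta_N>0$ and $E\leq0$,
$$
 \Lambda_1^-\leq\Lambda_2^-\leq\dots\leq\Lambda\leq\dots\leq\Lambda_2^+\leq\Lambda_1^+,
$$
and $\Lambda_N^+-\Lambda_N^-=O(N^{-n})$ for every $n$. In particular, for
every $\wp\in[0,1]$ and every $\St>0$,
$$
 \lambda=-\frac1{2\tau}+\lim_{N\to\infty}\Lambda_N^\pm .
$$
\end{theorem}

\begin{proof}
Let $V_N^o$ and $V_N^e$ be the spans of the two families. By
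\eqref{eq:repo}, $\Lambda_N^-$ is the squared norm of the orthogonal
projection of $p_o$ on $V_N^o$. By \eqref{eq:repe},
$\Lambda^2/\Lambda_N^+$ is the squared norm of the projection of $p_e$ on
$V_N^e$. Thus
\begin{equation}\label{eq:dist}
 \Lambda-\Lambda_N^-=\operatorname{dist}(p_o,V_N^o)^2,\qquad
 \frac1\Lambda-\frac1{\Lambda_N^+}
 =\frac{\operatorname{dist}(p_e,V_N^e)^2}{\Lambda^2}.
\end{equation}
The spaces increase with $N$, which proves the inequalities.

Let $\Pi_Nf$ be obtained by truncating the spherical harmonic expansion
of $\tilde f$ at degree $N$. This operation commutes with $O(d-1)$ and
with $z\mapsto-z$, since these act by isometries of $S^d$. As $\tilde p$
is smooth, $|p_o-\Pi_Np_o|_2$ and $|p_e-\Pi_Np_e|_2$ are $O(N^{-n})$ for
every $n$. We have $\Pi_Np_o\in V_N^o$. We also have
$$
 \Pi_Np_e-\frac{X(T\Pi_Np_e)}{a_{00}}f_{00}\in V_N^e,
$$
where
$$
 |X(T\Pi_Np_e)|=|X(T(\Pi_Np_e-p_e))|\leq C|p_e-\Pi_Np_e|_1 .
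$$
By \eqref{eq:norm}, both distances in \eqref{eq:dist} are $O(N^{-n})$.
\end{proof}

For example, when $d=2$ the first lower bound is given by
$$
 \frac1{\Lambda_1^-}=\frac85\alpha_2^++2\alpha_0^--2(1-E)\alpha_2^-
 +\frac23(1-E)^2\alpha_4^- .
$$
The approximants depend on the unit of time, which fixes the scale in
$1+|z|^2$, and the theorem holds for every choice. The constant in
$O(N^{-n})$ depends on the parameters and we have not estimated it. The
error at any given order is nevertheless bounded by the computable
number $\Lambda_N^+-\Lambda_N^-$.

\section{Closed-form bounds and a solvable case}\label{sec:solvable}

\subsection{An explicit test function}

Fix $\beta>0$ and put
\begin{equation}\label{eq:s}
 \theta=\frac2\beta,\qquad s=\frac{\beta_L+(d-1)\beta_N}\beta-\frac12 .
\end{equation}
Suppose $s>0$. On $q>0$ consider the weight
$w(q)=q^{s-1}e^{-\theta(Eq+q^3/12)}$, and write $\langle\cdot\rangle_w$
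for the normalized average. The substitution $q=(2\beta)^{1/3}u$ shows
that
\begin{equation}\label{eq:star}
 \Lambda_*(\beta):=\frac12\langle q\rangle_w
 =\Bigl(\frac\beta4\Bigr)^{1/3}\frac{Z_s'(c)}{Z_s(c)},
\end{equation}
where
$$
 Z_s(c)=\int_0^\infty u^{s-1}e^{cu-u^3/3}\,\dd u,\qquad
 c=-E\Bigl(\frac\beta4\Bigr)^{-2/3}.
$$

Define $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$ and
$$
 \Phi'(R)=\frac12\int_0^1(1-\sigma)^{s-1}e^{-R\sigma}\,\dd\sigma .
$$
Then $0<\Phi'\leq C/(1+R)$ and $0<-\Phi''\leq C/(1+R)^2$. One integration
by parts gives
\begin{equation}\label{eq:ode}
 R\Phi''+(R+s)\Phi'=\tfrac12 .
\end{equation}

Put $\xi=x+q/2$ and $R=\theta q(\xi^2+|y|^2)$. At fixed $q$ we compute
from \eqref{eq:L} and \eqref{eq:s}
\begin{align*}
 b\cdot\nabla\Phi(R)&=\bigl[-2\theta q\xi(E+q^2/4)+2(q-\xi)R\bigr]\Phi',\\
 H\Phi(R)&=(2s+1)q\,\Phi'+(2\theta q^2\xi^2+2qR)\Phi''+\mathcal R,
\end{align*}
where
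\begin{equation}\label{eq:rem}
 \mathcal R=2\theta^2q^2\Bigl[(\beta_L-\beta)\xi^2
 +\Bigl(\beta_N-\frac\beta2\Bigr)|y|^2\Bigr]\Phi''(R).
\end{equation}
At fixed $z$ we have $\partial_qR=R/q+\theta q\xi$, and so
$$
 \frac1w\,\partial_q(2q\xi w\Phi')
 =\bigl[q+2s\xi-2\theta q\xi(E+q^2/4)\bigr]\Phi'
 +(2\theta q^2\xi^2+2\xi R)\Phi''.
$$
Subtracting, and using \eqref{eq:ode}, we obtain
$$
 L\Phi(R)-\frac1w\,\partial_q(2q\xi w\Phi')
 =2(q-\xi)\bigl[R\Phi''+(R+s)\Phi'\bigr]+\mathcal R
 =\frac q2-x+\mathcal R .
$$

We now average over $q$. The total derivative contributes nothing,
because $qw$ vanishes at $0$ and decays rapidly at infinity. Thus the
function $U(z)=\langle\Phi(R)\rangle_w$ satisfies
\begin{equation}\label{eq:poisson}
 LU+x=\Lambda_*(\beta)+\langle\mathcal R\rangle_w .
\end{equation}
Differentiation under the average is allowed, since the first and second
$z$-derivatives of $\Phi(R)$ are bounded by $C\sqrt q$ and $Cq$. The same
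estimates show that $\nabla U$ and $\langle\mathcal R\rangle_w$ are
bounded, and $|U|\leq C\log(2+|z|)$. Lemma~\ref{le:cut} of
Appendix~\ref{app:tech} therefore gives $\int pLU\,\dd z=0$, whence
\begin{equation}\label{eq:compare}
 \Lambda=\Lambda_*(\beta)+\int\langle\mathcal R\rangle_w\,p\,\dd z .
\end{equation}

\subsection{The bounds}

Since $\Phi''<0$, the remainder \eqref{eq:rem} has a definite sign when
$\beta$ is the smaller or the larger of $\beta_L$ and $2\beta_N$. Both
choices give $s>0$. The remainder vanishes identically if
$\beta_L=2\beta_N$, and is otherwise non-zero almost everywhere. We have
proved the following.

\begin{theorem}\label{th:bounds}
For all $d\geq2$, $\beta_L,\beta_N>0$ and $E\leq0$,
\begin{equation}\label{eq:bounds}
 \Lambda_*\bigl(\max(\beta_L,2\beta_N)\bigr)\ \leq\ \Lambda\ \leq\
 \Lambda_*\bigl(\min(\beta_L,2\beta_N)\bigr).
\end{equation}
The inequalities are strict unless $\beta_L=2\beta_N$.
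\end{theorem}

By \eqref{eq:betas}, the condition $\beta_L=2\beta_N$ means
$$
 \wp=\wp_*=\frac{d+3}{2(d+1)},
$$
which lies in the physical range. There $s=d/2$, and
\begin{equation}\label{eq:exact}
 \lambda=\frac1{2\tau}\left[-1+c^{-1/2}\,\frac{Z_{d/2}'(c)}{Z_{d/2}(c)}\right],
 \qquad c=\left[\frac{8(d-1)(d+2)}{d+1}\,\St\right]^{-2/3}.
\end{equation}
For odd $d$ this is a formula of Grabsch in another guise; see
Section~\ref{sec:earlier}.

The bound with $\beta=\beta_L$ is an upper bound for $\wp<\wp_*$ and a
lower bound for $\wp>\wp_*$. By Laplace's method,
\begin{equation}\label{eq:laplace}
 \frac{Z_s'(c)}{Z_s(c)}=\sqrt c+\frac{2s-3}{4c}+O(c^{-5/2})
 \qquad(c\to\infty).
\end{equation}
So as $\St\to0$ this bound on $\lambda$ tends to $D_1(d-1)(d-4\wp)$,
which is the exponent of passive tracers.

\subsection{The 2D case}

For $d=2$ we have $\wp_*=5/6$, and $Z_1=\pi\Hi$, where $\Hi$ is Scorer's
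solution of $\Hi''=c\,\Hi+1/\pi$. Hence
\begin{equation}\label{eq:Hi}
 \lambda=\frac1{2\tau}\left[-1+c^{-1/2}\,\frac{\Hi'(c)}{\Hi(c)}\right],
 \qquad c=\Bigl(\frac{32}3\St\Bigr)^{-2/3}.
\end{equation}

This flow has exactly one path-coalescence transition. The function
$\Hi'/\Hi-\sqrt c$ is positive at $c=0$, and negative for large $c$ by
\eqref{eq:laplace}. At any of its zeros its derivative equals
$1/Z_1(c)-1/(2\sqrt c)$. This is negative, because
$$
 Z_1(c)\geq3^{-2/3}\Gamma(\tfrac13)+3^{-1/3}\Gamma(\tfrac23)\,c
 \geq2\Bigl(\frac{2\pi}{3\sqrt3}\Bigr)^{1/2}\sqrt c>2\sqrt c .
$$
So there is a single zero, and $\lambda$ changes sign once, from negative
to positive, as $\St$ increases.

\section{Dependence on the Stokes number}\label{sec:stokes}

\subsection{Decay at large Stokes numbers}

Choose the unit of time so that $D_1=\tau^2$. Then $\beta_L$ and
$\beta_N$ depend only on $d$ and $\wp$, while $D_1=\St^{2/3}$ and
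$E=-\frac14\St^{-2/3}$. By Theorem~\ref{th:main}, $\Lambda$ is both a
supremum and an infimum of functions that are continuous on $E\leq0$. It
is therefore continuous, and
\begin{equation}\label{eq:decay}
 \lim_{\St\to\infty}\St^{2/3}\,\frac\lambda{D_1}
 =C(d,\wp):=\Lambda\big|_{E=0}>0 .
\end{equation}
This is the law predicted in \cite{Horvai,BCH}. Its constant is the
common limit of $\Lambda_N^\pm$ at $E=0$. It also obeys
\eqref{eq:bounds}, where now
\begin{equation}\label{eq:star0}
 \Lambda_*(\beta)=\Bigl(\frac{3\beta}4\Bigr)^{1/3}
 \frac{\Gamma\bigl((s+1)/3\bigr)}{\Gamma(s/3)} .
\end{equation}

\subsection{Incompressible flows}

A single trial function in \eqref{eq:var} already gives a useful lower
bound. Take $\hat g=ik_1e^{-\gamma|k|^2/2}$ with $\gamma>0$. Then $g$ is
an odd Schwartz function, so $g\in\PP_o$, and $X(g)=1$. At $E=0$,
formula \eqref{eq:Arad} gives
$$
 A\hat g=i\gamma|k|^2\bigl[n_1^2(d-2+\gamma|k|^2)-2\bigr]e^{-\gamma|k|^2/2},
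 \qquad n=k/|k| .
$$
Hence $\|g\|^2=\frac12(P_+\gamma^{-2}+P_-\gamma)$, with
$$
 P_+=\bigl\langle n_1^2B(n)\bigr\rangle_n,\qquad
 P_-=\Bigl\langle\frac{((d-1)n_1^2-2)^2+n_1^4}{B(n)}\Bigr\rangle_n .
$$
Optimizing over $\gamma$ we find
\begin{equation}\label{eq:gauss}
 C(d,\wp)\geq\tfrac43\,(2P_+P_-^2)^{-1/3}.
\end{equation}

For $d=2$ and $\wp=0$ we have $\beta_L=2$, $\beta_N=6$ and
$B(n)=3-2n_1^2$. This gives $P_+=3/4$ and $P_-=5/(2\sqrt3)$. In the upper
bound of \eqref{eq:bounds}, $\beta=2$ and $s=7/2$. Thus
$$
 0.911<\frac8{3\cdot25^{1/3}}\leq C(2,0)
 \leq\Bigl(\frac32\Bigr)^{1/3}\frac{\Gamma(3/2)}{\Gamma(7/6)}<1.094 .
$$

For $d=3$ and $\wp=0$ we have $\beta_L=4$, $\beta_N=8$ and
$B(n)=4-2n_1^2$. This gives $P_+=14/15$ and
$P_-=2\sqrt2\log(1+\sqrt2)-11/6$. In the upper bound, $\beta=4$ and
$s=9/2$. Thus
$$
 1.429<\frac43\Bigl(\frac{28}{15}P_-^2\Bigr)^{-1/3}\leq C(3,0)
 \leq3^{1/3}\,\frac{\Gamma(11/6)}{\Gamma(3/2)}<1.531 .
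$$

\subsection{Complex Stokes numbers}

Fix $E$, and let $\beta_L,\beta_N$ be complex with positive real parts.
Then $B$ and $1/B$ have positive real parts for $k\neq0$. The matrix
$G_N^o$ is holomorphic in $(\beta_L,\beta_N)$, and
$\Re(\bar u^TG_N^ou)>0$ for every complex vector $u\neq0$, so it is
invertible. Taking $u=(G_N^o)^{-1}\mathbf X_N$, and recalling that
$\mathbf X_N$ is real, we see that $\Lambda_N^-$ is the complex conjugate
of $\bar u^TG_N^ou$. Hence $\Re\Lambda_N^->0$.

The functions $(1-\Lambda_N^-)/(1+\Lambda_N^-)$ are thus holomorphic and
bounded by $1$. They converge for positive real $\beta_L,\beta_N$, and
these points form a set of uniqueness. By Montel's theorem they converge
locally uniformly. The limit has modulus less than $1$ by the maximum
principle.

Now fix $\tau$ and $\wp$, so that $\beta_L$ and $\beta_N$ are
proportional to $\St$. Then $\tau\Lambda$ is holomorphic in $\Re\St>0$,
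has positive real part, and is real on the real axis. The Herglotz
representation of such a function is
$$
 \tau\Lambda=a\,\St+\int_{[0,\infty)}\frac{\St}{\St^2+\omega}\,\mu(\dd\omega),
 \qquad a\geq0,\quad\mu\geq0 .
$$
By \eqref{eq:decay}, $\tau\Lambda=O(\St^{1/3})$ at infinity, so $a=0$. We
arrive at the following.

\begin{theorem}\label{th:stieltjes}
The exponent $\Lambda$ extends holomorphically, with positive real part,
to $\Re\beta_L>0$, $\Re\beta_N>0$, and $\Lambda_N^-$ converges to it
locally uniformly there. For each $d\geq2$ and $\wp\in[0,1]$ there is a
positive measure $\mu$ on $[0,\infty)$ such that
$$
 \frac\lambda{D_1}+\frac1{2\St}=\int\frac{\mu(\dd\omega)}{\St^2+\omega}
 \qquad(\St>0).
$$
\end{theorem}

In particular the left side is completely monotone in $\St^2$. Moreover,
for any $\St_0>0$, its expansion in powers of
$(\St-\St_0)/(\St+\St_0)$ converges at every Stokes number. The known
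divergent series is taken at $\St=0$, on the boundary of the half-plane.

\section{On some earlier formulae}\label{sec:earlier}

Grabsch \cite{Grabsch} computes the Lyapunov spectrum of the
$n$-channel Schr\"odinger operator with a Hermitian white-noise
potential, by finding the stationary densities explicitly. His equations
for the top exponent are \eqref{eq:L} with $\beta_L=2\beta_N$ and
$d=2n-1$, and his result for it is \eqref{eq:star} with $s=n-\frac12$.
For odd $d$, formula \eqref{eq:exact} is therefore his, and we add only
its interpretation as the flow with $\wp=\wp_*$. For even $d$ it is the
natural interpolation. It corresponds to the orthogonal symmetry class,
to which he expects his method to extend. Our contribution in
Section~\ref{sec:solvable} is identity \eqref{eq:poisson}. It holds for
every real $s>0$ and its remainder has a sign, so it gives information at
all other compressibilities too.

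For $d=2$, Piterbarg \cite{Piterbarg} proposed an Airy formula in which
the noise enters only through $\beta_L-\beta_N$. It was questioned in
\cite{MW}, and found in \cite{Horvai} to disagree with simulations. Let
us normalize it so that it is exact at $\beta_N=0$. At $\wp=5/6$ it is
then \eqref{eq:Hi} with $\Hi'/\Hi$ replaced by
$$
 \frac{Ai\,Ai'+Bi\,Bi'}{Ai^2+Bi^2}.
$$
At $c=0$ this equals $\frac12\,3^{1/3}\Gamma(\frac23)/\Gamma(\frac13)$,
which is half of $\Hi'(0)/\Hi(0)$. For this flow the formula thus
underestimates $\lambda$ by a factor tending to exactly $2$ as
$\St\to\infty$.

\section{Conclusions}

The Lyapunov exponent of inertial particles in any smooth homogeneous
isotropic Kraichnan flow with $d\geq2$ is the limit of two explicit
monotone sequences, one on each side. This removes the restriction to
special noise covariances in \cite{Horvai,Grabsch}, and replaces the
resummation of a divergent series by a convergent formula that carries
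its own error bound.

For general $\wp$ the answer is a limit, and we do not have a finite
expression in special functions. We have also not proved that $\lambda$
is monotone in $\wp$, as the simulations of \cite{Horvai} suggest. The
lower Lyapunov exponents and the large deviations of the finite-time
exponent remain to be examined from this point of view.

\appendix

\section{Existence and smoothness of the stationary density}\label{app:p}

We prove Proposition~\ref{pr:p}, following \cite{GHW} for the
hypoellipticity.

The drift of \eqref{eq:linear} is
$V_0=\chi\cdot\partial_\psi-E\psi\cdot\partial_\chi$. The noise fields
are non-zero multiples of $V_J=J\psi\cdot\partial_\chi$, where $J$ is the
identity or one of the $J_{ij}$. We have
$$
 [V_0,V_J]=J\chi\cdot\partial_\chi-J\psi\cdot\partial_\psi,\qquad
 [V_0,[V_0,V_J]]=-2J\chi\cdot\partial_\psi-2EV_J .
$$
For $u\neq0$ the vectors $Ju$ span $\RR^d$. So the $V_J$ and their first
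brackets span $\RR^{2d}$ where $\psi\neq0$, and the first and second
brackets span it where $\psi=0$, $\chi\neq0$. By H\"ormander's theorem
\cite{Hormander}, every invariant probability measure of the process
projected on $S^{2d-1}$ has a smooth density. Such a measure exists by
compactness. Averaging it over $O(d)$ gives another, because the
generator commutes with $O(d)$.

Extend the density of this averaged measure to a function
$\varrho(\psi,\chi)$ that is homogeneous of degree $-2d$. The
substitution $\chi=|\psi|z$ shows that the corresponding law of $z$ has
a density $p(z)$ proportional to $\varrho(e_1,z)$. Testing invariance on
compactly supported functions of $z$ gives $L^*p=0$.

Let $\zeta=z/|z|^2$. The pairs $(e_1/|z|,\,z/|z|)$ and $(\zeta,e_1)$ have
the same Gram matrix, so they differ by an element of $O(d)$. Therefore
$$
 |z|^{2d}\varrho(e_1,z)=\varrho(\zeta,e_1),
$$
which is smooth at $\zeta=0$. Hence $p\in\PP$. Uniqueness follows from
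\eqref{eq:diss}, whose derivation does not use the proposition.

By It\=o's formula, $\dd\log|(\psi,\chi)|=h\,\dd t+\dd m$. Here $h$ is a
continuous $O(d)$-invariant function on $S^{2d-1}$, and $m$ is a
martingale with quadratic variation $O(t)$, so that $m_t/t\to0$ almost
surely. Where $\psi\neq0$ we have
$\log|(\psi,\chi)|=\log|\psi|+U_0(z)$ with
$U_0=\frac12\log(1+|z|^2)$, and thus $h=x+LU_0$. By uniqueness of $p$ and
Lemma~\ref{le:cut}, the mean of $h$ under any invariant measure is
$X(p)$. For a Feller diffusion on a compact space, almost surely every
limit point of the empirical measures is invariant. The time average of
$h$ therefore tends to $X(p)$, from every initial point.

\section{Two integration formulae}\label{app:tech}

We first justify \eqref{eq:IF}. The function
$\jmath(\rho)=\langle\cos(\rho n_1)\rangle_n$ is $1+O(\rho^2)$ at zero
and $O(\rho^{-1/2})$ at infinity. Comparing it with the indicator of
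$\rho<1$, we see that
$$
 \int_\epsilon^{1/\epsilon}\bigl[\jmath(\rho|z|)-\mathbf 1_{\rho<1}\bigr]
 \frac{\dd\rho}\rho
$$
is bounded by $C+\bigl|\log|z|\bigr|$, and tends to $-\log|z|$ plus a
constant as $\epsilon\to0$. Replace $z$ by $z-z'$ and integrate against
$f(z)g(z')$. The terms independent of $z-z'$ drop out when $M(f)M(g)=0$.
Dominated convergence and \eqref{eq:est} then give \eqref{eq:IF}.

\begin{lemma}\label{le:cut}
Let $U\in C^2(\RR^d)$ satisfy $|U|\leq C\log(2+|z|)$, $|\nabla U|\leq C$
and $|LU|\leq C(1+|z|)$. Then $\int pLU\,\dd z=0$.
\end{lemma}

\begin{proof}
Let $\eta_\rho(z)=\eta(z/\rho)$, where $\eta$ is smooth, equal to $1$ on
$|z|\leq1$ and to $0$ on $|z|\geq2$. Then
$\int pL(\eta_\rho U)\,\dd z=0$. The difference
$L(\eta_\rho U)-\eta_\rho LU$ is $O(\rho\log\rho)$. It is supported in
$\rho\leq|z|\leq2\rho$, a set of $p$-measure $O(\rho^{-d})$. Since
$d\geq2$, its integral tends to $0$. Finally $pLU$ is integrable, so we
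may let $\rho\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Avellaneda and A.~J. Majda. An integral representation
and bounds on the effective diffusivity in passive advection by laminar
and turbulent flows. {\em Commun. Math. Phys.}, 138:339--391, 1991.

\bibitem{BCH} J.~Bec, M.~Cencini, and R.~Hillerbrand. Heavy particles in
incompressible flows: the large Stokes number asymptotics. {\em Physica
D}, 226:11--22, 2007.

\bibitem{CG} A.~V. Cherkaev and L.~V. Gibiansky. Variational principles
for complex conductivity, viscoelasticity, and similar problems in media
with complex moduli. {\em J. Math. Phys.}, 35:127--145, 1994.

\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced
diffusion for periodic flows. {\em SIAM J. Appl. Math.}, 54:333--408,
1994.

\bibitem{Fyodorov} Y.~V. Fyodorov. The $N$-channel white-noise
Schr\"odinger operator in all three Dyson classes.~I.
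\texttt{arXiv:2611.21067}, 2026.

\bibitem{FLD} Y.~V. Fyodorov and P.~Le~Doussal. Exact spectral
integrability of a finite-channel random Schr\"odinger operator: from
fermionization of the Dyson--Riccati gas to Kontsevich integral.
\texttt{arXiv:2610.27154}, 2026.

\bibitem{GHW} K.~Gaw\k{e}dzki, D.~P. Herzog, and J.~Wehr. Ergodic
properties of a model for turbulent dispersion of inertial particles.
{\em Commun. Math. Phys.}, 308:49--80, 2011.

\bibitem{Grabsch} A.~Grabsch. Exact Lyapunov spectrum and localization
length of the multichannel disordered Schr\"odinger equation.
\texttt{arXiv:2611.34455}, 2026.

\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik. {\em Table of Integrals,
Series, and Products}. Academic Press, 7th edition, 2007.

\bibitem{GM} K.~Gustavsson and B.~Mehlig. Statistical models for spatial
patterns of heavy particles in turbulence. {\em Adv. Phys.}, 65:1--57,
2016.

\bibitem{Halperin} B.~I. Halperin. Green's functions for a particle in a
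one-dimensional random potential. {\em Phys. Rev.}, 139:A104--A117,
1965.

\bibitem{Hormander} L.~H\"ormander. Hypoelliptic second order
differential equations. {\em Acta Math.}, 119:147--171, 1967.

\bibitem{Horvai} P.~Horvai. Lyapunov exponent for inertial particles in
the 2D Kraichnan model as a problem of Anderson localization with
complex valued potential. \texttt{arXiv:nlin/0511023}, 2005.

\bibitem{MW} B.~Mehlig and M.~Wilkinson. Coagulation by random velocity
fields as a Kramers problem. {\em Phys. Rev. Lett.}, 92:250602, 2004.

\bibitem{Piterbarg} L.~I. Piterbarg. The top Lyapunov exponent for a
stochastic flow modeling the upper ocean turbulence. {\em SIAM J. Appl.
Math.}, 62:777--800, 2002.

\bibitem{WMOD} M.~Wilkinson, B.~Mehlig, S.~\"Ostlund, and K.~P. Duncan.
Unmixing in random flows. {\em Phys. Fluids}, 19:113303, 2007.

\end{thebibliography}

\end{document}
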